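# A short proof of Rodriguez's approximation theorems for two-dimensional random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez showed that two-dimensional random interlacements are the limit of Poisson soups of killed walks avoiding the origin, with either Dirichlet or massive killing. We prove both theorems by one short argument. Cut each trajectory at its first and last visits to a finite set. The intensity measures become explicit weights on a countable set of paths. Optional stopping shows that the weights converge, and dominated convergence finishes the proof. This gives local convergence in total variation for every killing that recedes to infinity. The same weights prove the pinned isomorphism theorems, with no Ray–Knight theorem and no infinite-volume limit.

## 1. Setting and results

### The walk

Let $(X_n)$ be simple random walk on $\mathbb Z^2$, with laws $P_x$. We use that it is recurrent, that $P_0[X_n=z]\to0$ for each $z$, and that $P_0[X_{2n}=0]\sim1/(\pi n)$. Its potential kernel $a$ is even, vanishes at $0$, is positive elsewhere, and satisfies [LL, §4.4]

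$$
\frac14\sum_{y\sim x}a(y)-a(x)=\mathbf 1_{\{x=0\}},\qquad
a(x)=\frac2\pi\log|x|+\mathrm{const}+o(1)\quad(|x|\to\infty).\tag{1}
$$

For a finite set $A\ni0$, put

$$
\tau=\inf\{n\ge1:X_n\in A\},\qquad
\mathrm{hm}_A(x)=\lim_{|z|\to\infty}P_z[X_\tau=x],\qquad
\mathrm{cap}(A)=\sum_{x\in A}a(x)\,\mathrm{hm}_A(x).
$$

### Killing

A *killing* is a function $s$ from the unoriented edges of $\mathbb Z^2$ to $[0,1]$, not identically $1$. The walk survives each crossing of an edge $b$ independently with probability $s(b)$. Let $\zeta\ge1$ be the index of the first fatal step, which is finite by recurrence. The killed walk is $X_0,\dots,X_{\zeta-1}$, but we let $X$ itself run forever. The Green function $g(x,y)$ of the killed walk is finite and symmetric. For a path $\gamma$, let $s(\gamma)$ be the product of $s$ over its steps.

Rodriguez [R] considers two sequences of killings $s_N$.

* **(D) Dirichlet.** $s_N=1$ on edges with both ends in the ball $B_N$ of radius $N$ about $0$, and $s_N=0$ on all other edges.
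* **(M) Massive.** $s_N\equiv1/(1+\epsilon_N)$, where $\epsilon_N^{-1}\sim\frac2\pi N^2\log^2N$.

### Interlacements

Take a transient nearest-neighbour chain, possibly killed, that is reversible with respect to a measure $\lambda$. Its *interlacement measure* is the measure on two-sided trajectories modulo time shift with the following description ([S1], [T, Theorem 2.1]; see also [Pr] for killing). For each finite $A$, a trajectory first enters $A$ at $x$ with weight

$$\lambda(x)\cdot\mathrm{Prob}_x[\text{the chain never returns to }A].$$

Given $x$, its future is the chain started at $x$. Its reversed past is an independent copy, conditioned never to return to $A$.

Each visit to a site lasts an independent $\mathrm{Exp}(1)$ time. The *local time* $L_x$ of a collection of trajectories is the total time they spend at $x$. Killed trajectories sit at a cemetery point outside their lifetime.

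We need two such measures.

* $\nu_N$ is the interlacement measure of the walk killed by $s_N$, with $\lambda=1$, restricted to trajectories that avoid $0$.
* $\hat\nu$ is the interlacement measure of the *tilted walk* on $\mathbb Z^2\setminus\{0\}$, with $\lambda=a^2$. This walk steps from $x$ to a neighbour $y$ with probability $a(y)/(4a(x))$. We denote its laws by $\hat P_x$.

The measure $\hat\nu$ defines the two-dimensional interlacements of Comets, Popov and Vachkovskaia [CPV]. It is called $\nu^{0,\mathbb Z^2}$ in [R], where its entrance weight is written $a(x)\mathrm{hm}_A(x)$. Lemma 3 confirms that the two weights agree.

In case (D), $\nu_N$ is the measure $\nu^{0,N}$ of [R], apart from one-site trajectories outside $B_N$. These miss any fixed finite set once $N$ is large. In case (M), a Poisson process of intensity $u\nu_N$ is the massive interlacement at level $u$ conditioned to avoid $0$. This is because conditioning a Poisson process to have no point in a set of finite intensity just restricts the intensity.

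### Results

**Theorem 1.** *Assume (D) or (M). Let $\alpha>0$ and $u_N\sim\frac2\pi\alpha\log^2N$. Let $\omega_N$ and $\hat\omega$ be Poisson processes with intensities $u_N\nu_N$ and $\frac\pi2\alpha\hat\nu$.*

*(a) For every finite $A\ni0$,*

$$\mathbb P[\text{no trajectory of }\omega_N\text{ meets }A]\longrightarrow e^{-\frac\pi2\alpha\,\mathrm{cap}(A)}.$$

*That is, the trace of $\omega_N$ converges in law to the measure $Q^\alpha$ of [R].*

*(b) $\frac2\pi u_N\nu_N\to\alpha\hat\nu$ vaguely, and $\omega_N\to\hat\omega$ in law.*

*(c) On every finite set, the local times of $\omega_N$ converge in total variation to those of $\hat\omega$.*

This contains the two results that [R] names as its main ones, Theorems 3.2 and 5.3. It also contains Proposition 3.1, Corollary 3.3 and Lemma 3.4 there. We use the numbering of the arXiv version, whose introduction is Section 0.

No topology on trajectories is specified in [R], where vague convergence is checked on cylinder events. We use the quotient of the local Skorokhod topology. We prove (b) through a stronger statement, $(*)$ in Section 4, which involves no topology and covers those cylinder events.

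The *$A$-window* of a trajectory that meets $A$ is its piece from the first visit to $A$ to the last. For finite $A\ni0$, let $\Gamma_A$ be the countable set of lattice paths $\gamma=(x_0,\dots,x_n)$, $n\ge0$, that avoid $0$ and have both ends in $A$. Write $\nu^A(\gamma)$ for the $\nu$-mass of the trajectories whose $A$-window follows $\gamma$. We deduce Theorem 1 from the following result.

**Theorem 2.** *Let $s_N$ be any killings such that*

$$
s_N(b)\to1\ \text{ for every edge }b,\qquad P_0[X_\zeta=z]\to0\ \text{ for every site }z.\tag{H}
$$

*Put $r_N=g_N(0,0)$. Then, for every finite $A\ni0$, the measure $\hat\nu^A$ has total mass $\mathrm{cap}(A)$, and*

$$
\sum_{\gamma\in\Gamma_A}\bigl|\,r_N^2\,\nu_N^A(\gamma)-\hat\nu^A(\gamma)\bigr|\longrightarrow0 .
$$

## 2. Earlier proofs, and what is new

The only proofs of the approximation theorems that I know are those of [R].

* **Dirichlet killing.** The argument imports the escape-probability formula for harmonic measure from [LL] and derives a representation of capacity (Lemma 2.1). It then treats the trace, the intensity measure and the local times by separate arguments.
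* **Massive killing.** The exponential killing time is compared with the exit times from balls of radii $N^{1\pm\delta}$. This uses Khas'minskii's moment bound, a coarse-graining and a concentration inequality (Lemma 1.1, Proposition 5.1, Lemma 5.2). A gradient form of the local central limit theorem is also used (Lemma 1.2). Convergence is proved for the trace. Convergence of the process is stated without proof in Remark 5.4.
* **Pinned isomorphisms.** These use an excursion decomposition, the generalized second Ray–Knight theorem, conditioning on a null event, and an infinite-volume limit. Prévost [Pr, Theorem 1.2] later obtained a stronger, signed version in infinite volume. He applies a Doob transform to the isomorphism for transient graphs [S3, DPR].

The simplification comes from stopping a trajectory at its last visit to $A$, rather than at a fixed time. Both ends of the path then contribute an escape probability, so only one limit has to be computed. The window also determines everything the trajectory does in $A$, so the trace and local times need no separate argument. Finally, normalizing by $r_N$ instead of $\log N$ removes any need to compare one killing with another.

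Besides the proof, the new results are the convergence in total variation and the general hypothesis (H). The hypothesis covers, for example, every exhaustion of $\mathbb Z^2$ by finite sets and every sequence of masses tending to $0$.

The individual tools are known. The first-to-last-visit decomposition is Sznitman's [S1, (1.26)]; see also [C]. The first identity in Lemma 3 is the usual computation for a Doob transform. Its link with harmonic measure is in [CPV, proof of Proposition 2.2]. Expressing harmonic measure through $a$ is classical [Sp, Po]. Section 5 is a standard comparison of Laplace transforms; for interlacement local times compare [S2]. We prove each of these steps below.

## 3. Proof of Theorem 2

Let $\ell_n(z)=\#\{0\le k<n:X_k=z\}$. By (1), $a(X_n-z)-\ell_n(z)$ is a martingale. Also by (1), the function

$$f_z(y)=a(y)-a(y-z)$$

is bounded and tends to $0$ as $|y|\to\infty$.

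Let $T$ be an almost surely finite stopping time with $E_x\ell_T(0)<\infty$. Subtract the martingale for $z$ from the one for $0$, and stop at $T\wedge n$. Bounded and monotone convergence give

$$
E_x\ell_T(0)-E_x\ell_T(z)=E_xf_z(X_T)-f_z(x).\tag{2}
$$

Taking for $T$ the entrance time of $0$ gives the Green function of the walk killed at $0$:

$$
G(x,z)=a(x)+a(z)-a(x-z)<\infty.\tag{3}
$$

The tilted walk follows a path $(x_0,\dots,x_n)$ in $\mathbb Z^2\setminus\{0\}$ with probability

$$
4^{-n}a(x_n)/a(x_0).\tag{4}
$$

In particular its Green function is $G(x,z)a(z)/a(x)$, so it is indeed transient.

Fix a finite $A\ni0$. For $x\in A\setminus\{0\}$ put

$$
m(x)=a(x)-E_x\,a(X_\tau),\qquad e_N(x)=P_x[\zeta\le\tau].
$$

Thus $e_N(x)$ is the probability that the killed walk never returns to $A$.

**Lemma 3.** *For $x\in A\setminus\{0\}$,*

$$m(x)=a(x)\hat P_x[\tau=\infty],\qquad m(x)=\mathrm{hm}_A(x),\qquad r_Ne_N(x)\to m(x).$$

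*Proof.* Sum (4) over the paths from $x$ that end at their first return to $A$. Since $a(0)=0$, this gives $a(x)\hat P_x[\tau<\infty]=E_x\,a(X_\tau)$, which is the first claim.

For the second, apply (2) with $T=\tau$ and $z\notin A$. Here $\ell_\tau(0)=0$, and reversing paths gives $E_x\ell_\tau(z)=P_z[X_\tau=x]$. Hence

$$
P_z[X_\tau=x]=m(x)+E_x\bigl[a(X_\tau-z)-a(x-z)\bigr].
$$

The last term tends to $0$ as $|z|\to\infty$, by (1) and because $A$ is finite.

For the third, apply (2) with $T=\zeta$ and starting point $0$. By the symmetry of $g_N$ and the second part of (H), for every $z$,

$$
r_N-g_N(z,0)=a(z)+E_0f_z(X_\zeta)\longrightarrow a(z).\tag{5}
$$

The walk from $x$ cannot visit $0$ before time $\tau$, so $g_N(x,0)=E_x[g_N(X_\tau,0);\,\tau<\zeta]$. This rearranges to

$$
r_Ne_N(x)=\bigl(r_N-g_N(x,0)\bigr)-E_x\bigl[r_N-g_N(X_\tau,0);\ \tau<\zeta\bigr].
$$

By the first part of (H), $P_x[\tau<\zeta]=E_x\,s_N(X_0,\dots,X_\tau)\to1$. So, by (5), the right side tends to $a(x)-E_x\,a(X_\tau)=m(x)$. ∎

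Now let $\gamma=(x_0,\dots,x_n)\in\Gamma_A$. A trajectory has window $\gamma$ exactly when it enters $A$ at $x_0$, follows $\gamma$, and then never returns to $A$. Such a trajectory automatically avoids $0$, because $0\in A$. By the Markov property,

$$
\nu_N^A(\gamma)=e_N(x_0)\;4^{-n}s_N(\gamma)\;e_N(x_n).\tag{6}
$$

In the same way, by (4) and Lemma 3,

$$
\hat\nu^A(\gamma)=a(x_0)m(x_0)\cdot4^{-n}\frac{a(x_n)}{a(x_0)}\cdot\frac{m(x_n)}{a(x_n)}
=m(x_0)\;4^{-n}\;m(x_n).\tag{7}
$$

Lemma 3 and (H) now give $r_N^2\nu_N^A(\gamma)\to\hat\nu^A(\gamma)$ for each $\gamma$. The finitely many sequences $r_Ne_N(x)$ are bounded, so $r_N^2\nu_N^A(\gamma)\le c\,4^{-n}$ with $c$ independent of $N$ and $\gamma$. By (3),

$$
\sum_{\gamma\in\Gamma_A}4^{-n}=\sum_{x,y\in A\setminus\{0\}}G(x,y)<\infty .
$$

Dominated convergence gives the limit in Theorem 2. The total mass of $\hat\nu^A$ is the sum of the entrance weights $a(x)m(x)$, which is $\mathrm{cap}(A)$ by Lemma 3. ∎

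## 4. Proof of Theorem 1

**The normalization.** We check that (D) and (M) satisfy (H), with $r_N\sim\frac2\pi\log N$. The first part of (H) is clear in both cases.

In case (D), $|X_\zeta|=N+O(1)$ under $P_0$, which gives the second part. Stopping $a(X_n)-\ell_n(0)$ at $\zeta$ gives $r_N=E_0\,a(X_\zeta)\sim\frac2\pi\log N$.

In case (M), $\zeta$ is independent of $X$ and tends to infinity in probability. Since $P_0[X_n=z]\to0$, the second part of (H) follows. With $s=1/(1+\epsilon_N)$,

$$
r_N=\sum_{n\ge0}s^{2n}P_0[X_{2n}=0]\sim\sum_{n\ge1}\frac{s^{2n}}{\pi n}=\frac1\pi\log\frac1{1-s^2}\sim\frac2\pi\log N .
$$

In both cases $u_N/r_N^2\to\frac\pi2\alpha$. Put $\mu_N=u_N\nu_N$ and $\mu=\frac\pi2\alpha\hat\nu$. Theorem 2 gives

$$
\mu_N^A\to\mu^A\ \text{ in total variation, for every finite }A\ni0.\tag{8}
$$

This remains true when windows carry their holding times, since these have the same conditional law on both sides. (In case (M) one may prefer holding rate $1+\epsilon_N$. The holding times along each fixed $\gamma$ then converge in total variation, so (8) still holds.)

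**Part (a).** The probability in question is $\exp(-\mu_N^A(\Gamma_A))$, and $\mu_N^A(\Gamma_A)\to\frac\pi2\alpha\,\mathrm{cap}(A)$.

**Part (c).** Two Poisson processes with finite intensities $\rho,\rho'$ can be coupled to differ with probability at most $\|\rho-\rho'\|$, by sharing a process of intensity $\rho\wedge\rho'$. By (8), we can therefore couple $\omega_N$ and $\hat\omega$ to have the same $A$-windows with probability tending to $1$. The windows determine the local times on $A$.

**Part (b).** Fix a finite $A\ni0$ and $t>0$. Parametrize each trajectory that meets $A$ so that it enters $A$ at time $0$, and restrict it to $[-t,t]$. We claim:

$$
\text{the image of }\mu_N\text{ under this map converges in total variation to that of }\mu.\tag{$*$}
$$

Take a finite $B\supset A$. Call a trajectory meeting $A$ *good* if its $B$-window covers the time interval $[-t,t]$, and *bad* otherwise. The $B$-window determines whether a trajectory is good or bad and, if it is good, its restriction to $[-t,t]$. So (8), applied to $B$, bounds the limit superior of the distance in $(*)$ by $2\mu(\text{bad})$. This bound tends to $0$ as $B\uparrow\mathbb Z^2$, since tilted trajectories are doubly infinite and those meeting $A$ have finite mass. This proves $(*)$.

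Paths that agree on $[-t,t]$ are uniformly close in the local Skorokhod metric when $t$ is large. Hence $(*)$ implies weak convergence of the parametrized trajectories meeting $A$. Thus $\mu_N(F)\to\mu(F)$ for every bounded continuous $F$ that vanishes on the trajectories missing $A$.

Every continuous $F$ with compact support is of this kind for some $A$, because the open sets $\{w\text{ meets }B_k\}$ increase to the whole space. This gives vague convergence. For $F\ge0$, applying it to $1-e^{-F}$ gives convergence of the Laplace functionals $\exp(-\mu_N(1-e^{-F}))$. So $\omega_N\to\hat\omega$ in law. ∎

## 5. The pinned isomorphism theorems

This section is not needed for Theorem 1. It shows that (6) and (7) also give the isomorphism theorems of [R].

**Theorem 4.** *Let $(\nu,C,h)$ be one of the following.*

1. *$\nu=\hat\nu$, $\ C(x,y)=a(x)+a(y)-a(x-y)$, and $h=a$.*
2. *Fix a killing $s$ and a finite set $K$. Let $\nu$ be the interlacement measure of the killed walk, restricted to trajectories avoiding $K$. Let $C$ be the Green function of the walk killed both by $s$ and on entering $K$. Let $h(x)$ be the probability that the $s$-killed walk from $x$ never visits $K$.*

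*For $u>0$, let $L$ be the local time field of a Poisson process of intensity $u\nu$. Let $\varphi$ be an independent centred Gaussian field with covariance $C$. Then*

$$
\Bigl(L_x+\tfrac12\varphi_x^2\Bigr)_x\ \overset{\text{law}}=\ \Bigl(\tfrac12\bigl(\varphi_x+\sqrt{2u}\,h(x)\bigr)^2\Bigr)_x .
$$

Case 1 is Theorem 4.5 of [R]. Case 2, with Dirichlet killing outside a finite $K'\supset K$, gives Theorems 4.3 and 4.3′. On $K'$, the field $\varphi$ is then the Dirichlet free field conditioned to vanish on $K$.

*Proof.* In case 1 put $K=\{0\}$ and $\zeta=\infty$. All the fields vanish on $K$. Fix a finite $A\supsetneq K$, with return time $\tau$, and put $D=A\setminus K$. Vectors and matrices below are indexed by $D$. Let

$$Q(x,y)=P_x[\tau<\zeta,\ X_\tau=y],\qquad M=I-Q,\qquad v=Mh .$$

Reversing paths shows that $Q$ is symmetric. Counting visits to $D$ gives $\sum_{k\ge0}Q^k=C$, using (3) in case 1. So the eigenvalues of $Q$ lie in $(-1,1)$, and $M$ is positive definite with inverse $C$.

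In case 1, $v=m$ by definition. In case 2, the Markov property at $\tau$ gives $v(x)=P_x[\zeta\le\tau]$, and (6) holds verbatim for paths avoiding $K$. Now sum (6) or (7) over the excursions between visits to $D$. In both cases, the trajectories whose successive visits to $D$ are exactly $y_0,\dots,y_k$ have mass

$$v(y_0)\,Q(y_0,y_1)\cdots Q(y_{k-1},y_k)\,v(y_k).$$

Let $V$ be a diagonal matrix with entries $V_y\ge0$, and let $R=(I+V)^{-1}$. A holding time $\sigma$ at $y$ contributes the factor $\mathbb E\,e^{-V_y\sigma}=R_{yy}$. The Poisson exponential formula therefore gives

$$
\log\mathbb E\,e^{-\sum_yV_yL_y}
=u\sum_{k\ge0}\bigl\langle v,\bigl(R(QR)^k-Q^k\bigr)v\bigr\rangle
=u\bigl\langle v,\bigl((M+V)^{-1}-M^{-1}\bigr)v\bigr\rangle .\tag{9}
$$

The series converge because $0\le R(QR)^k\le Q^k$ entrywise.

The vector $\psi=\varphi+\sqrt{2u}\,h$ has density

$$
Z^{-1}\exp\Bigl(-\tfrac12\langle\psi,M\psi\rangle+\sqrt{2u}\,\langle v,\psi\rangle-u\langle v,M^{-1}v\rangle\Bigr),
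$$

where $Z$ does not depend on $u$. Multiply by $e^{-\frac12\langle\psi,V\psi\rangle}$, complete the square and integrate:

$$
\mathbb E\,e^{-\frac12\langle\psi,V\psi\rangle}
=\mathbb E\,e^{-\frac12\langle\varphi,V\varphi\rangle}\,
\exp\Bigl(u\bigl\langle v,\bigl((M+V)^{-1}-M^{-1}\bigr)v\bigr\rangle\Bigr).
$$

By (9) and independence, $\frac12\psi^2$ and $L+\frac12\varphi^2$ have the same Laplace transform on $D$. Since $A$ was arbitrary, they have the same law. ∎
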